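\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\cB}{\mathcal{B}}

\title{Edge and Mixed Separators in Minor-Free Graphs\\ via Polymatroidal Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a polylogarithmic factor in $h$, how many edges must be removed to split a $K_h$-minor-free graph into balanced pieces. If the graph has $n$ nodes and maximum degree $\Delta$, then $h(\log h)^{O(1)}\sqrt{\Delta n}$ edges suffice. The bound of Joret, Lochet and Seweryn is $O(h^2(\log h)^{1/4}\sqrt{\Delta n})$, and there is a lower bound of $\Omega(h\sqrt{\Delta n})$. Our result is one end of a trade-off that needs no assumption on degrees: if a node costs $t$ and an edge costs $1$, there is a balanced separator of cost $h(\log h)^{O(1)}\sqrt{tn}$. We also answer a question of Krivelevich and Nenadov. A graph with maximum degree $d$ and edge expansion $\Omega(d)$ has a complete minor of order $\Omega(\sqrt{nd/\log d})$, which is optimal.

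The starting point is the rounding of the Lov\'asz extension along a line embedding, due to Chekuri, Kannan, Raja and Viswanath. It turns the absence of a cheap separator into a multicommodity flow that is light on edges and on nodes simultaneously. We show that such a flow either can be rerouted so that its paths seldom meet, or passes through many clique minors that can be joined into a dense minor.
\end{abstract}

\section{Introduction}
Suppose we wish to break a simple graph $G=(V,E)$ on $n\ge2$ nodes into components with at most $n/2$ nodes each. A set of nodes or edges whose removal does this is a \emph{balanced separator}. Graphs that exclude a fixed minor have node separators of size $O(\sqrt n)$ \cite{AST}. For edge separators the maximum degree $\Delta$ must play a role, as a star shows. Planar graphs have edge separators of size $O(\sqrt{\Delta n})$ \cite{DDSV}, and graphs of genus $g\ge1$ have edge separators of size $O(\sqrt{g\Delta n})$ \cite{SV}. Since $K_h$ has genus $\Theta(h^2)$, the natural target for $K_h$-minor-free graphs is about $h\sqrt{\Delta n}$.

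\medskip\noindent{\bf Dependence on the excluded minor:}
For node separators this dependence is now understood. Alon, Seymour and Thomas \cite{AST} proved a bound of $O(h^{3/2}\sqrt n)$ and conjectured $O(h\sqrt n)$. After a sequence of advances, including \cite{PRS,Le}, the conjecture was proved by Lin \cite{Lin} and by Conroy, Le and Spalding-Jamieson \cite{CLS}.

For edge separators a polynomial gap has remained. The order $\sqrt{\Delta n}$ for fixed $h$ is due to Chang and Su \cite{CS} and to Joret, Lochet and Seweryn \cite{JLS}. The latter obtain $O(h^2(\log h)^{1/4}\sqrt{\Delta n})$. Deleting the edges at an optimal node separator gives $O(h\Delta\sqrt n)$. One can also weight the flow method of Biswal, Lee and Rao \cite{BLR} by degrees and use the decompositions of Conroy and Filtser \cite{CF}. This gives $h(\sum_v\deg(v)^2)^{1/2}$ up to logarithmic factors in $h$, and that quantity can be as large as $h^{3/2}\sqrt{\Delta n}$. When degrees are about $h$, all three bounds miss the target by a factor of at least $\sqrt h$.

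\medskip\noindent{\bf Complete minors in edge expanders:}
The gap is visible even in expanders. Let $G$ have maximum degree at most $d$, and suppose that at least $\varepsilon d|S|$ edges leave every set $S$ of at most $n/2$ nodes. The node separator theorem gives a complete minor of order $\Omega_\varepsilon(\sqrt n)$. Krivelevich and Nenadov \cite{KN} obtained order $\Omega_\varepsilon(\sqrt{nd/\log d})$ under the further assumption that small sets have edge expansion at least $(1/2+\varepsilon)d$. They asked whether this assumption can be dropped (see the concluding section of \cite{KN}). We are not aware of an earlier answer.

\medskip\noindent{\bf Mixed separators and polymatroidal networks:}
Chekuri, Kannan, Raja and Viswanath \cite{CKRV} studied networks in which the edges at a node $v$ share a submodular capacity $\rho_v$. Extending the work of Feige, Hajiaghayi and Lee \cite{FHL} on node capacities, they showed that the threshold cuts of a line embedding are paid for by the Lov\'asz extensions of the functions $\rho_v$. Their subject was flow-cut gaps. We apply their idea to the extremal problem above, with $\rho_v(S)=\min\{|S|,t\}$. A cut in this network removes edges at price $1$ and nodes at price $t$.

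\subsection{Overview of results and technical ideas}
We prove the following.
\begin{itemize}
\item For every $t\ge1$, a $K_h$-minor-free graph has a balanced separator made of a node set $S$ and an edge set $F$ with $t|S|+|F|\le h(\log h)^{O(1)}\sqrt{tn}$ (Theorem~\ref{thm:mixed}). In particular it has an edge separator of size $h(\log h)^{O(1)}\sqrt{\Delta n}$. Both bounds are optimal up to the power of $\log h$. Some positive power is necessary, and we do not determine the best one.
\item A $d$-regular $K_h$-minor-free graph has a node separator of size $h(\log h)^{O(1)}\sqrt{n/d}$ (Theorem~\ref{thm:volume}). This is below $h\sqrt n$ once $d$ exceeds a power of $\log h$.
\item The question of Krivelevich and Nenadov has a positive answer (Corollary~\ref{cor:KN}).
\end{itemize}

If there is no cheap separator, the argument of \cite{CKRV} gives a random path with independent endpoints that visits each node $v$ with small probability $\omega(v)$. The principle behind \cite{BLR} is that about $M=1/\sum_v\omega(v)^2$ independent copies of this path are mostly disjoint, and each copy supplies one edge of a minor. We need each path to supply many edges.

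To arrange this we cover most of the graph by small expanders, which we call \emph{rooms}, and shorten the paths inside each room. If $M$ is still too small by a factor $D$, then much of the flow passes through rooms that contain clique minors of order at least about $D$. A path attached to such a clique supplies about $D$ edges, which makes up the loss. Paths that leave the same clique cannot be sampled independently, because they would collide. We choose them together by rounding a single-commodity flow. The cliques come from our answer to the question of Krivelevich and Nenadov, which we prove in a form that allows unequal degrees.

\section{Cuts, Routings and Minors}\label{sec:prelim}
Graphs are simple and logarithms are to base $2$. We write $\delta(v)$ for the edges at $v$ and $\delta(S)$ for the edges leaving $S$. We write $e(A,B)$ for the number of edges between $A$ and $B$, and $\vol(S)$ for the sum of the degrees in $S$. Throughout, $h\ge3$ and $L=\log h$. The notation $x\lesssim y$ means that $x\le L^Cy$ for an absolute constant $C$.

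\subsection{Cuts and routings}
A \emph{polymatroidal network} has, for each node $v$, a monotone submodular function $\rho_v$ on the subsets of $\delta(v)$, with $\rho_v(\emptyset)=0$. We assume that $\rho_v$ is positive on nonempty sets. To pay for a set $F$ of edges, assign each edge to one of its ends and pay $\sum_v\rho_v(F_v)$, where $F_v$ is the set assigned to $v$. The \emph{cost} $\nu(F)$ is the least such payment \cite{CKRV}. It is subadditive. We call $F$ a \emph{balanced cut} if every component of $G-F$ has at most $n/2$ nodes.

The \emph{Lov\'asz extension} of $\rho_v$ at a nonnegative vector $x$ is
\[
\hrho_v(x)=\int_0^\infty\rho_v(\{e:x_e\ge\theta\})\,d\theta .
\]
It is convex and positively homogeneous \cite{Lovasz}, and therefore subadditive.

\begin{defn}
A \emph{routing} consists of a probability measure $\mu$ on $V$ and, for all $u,u'$ in its support, a random connected node set $P(u,u')$ that contains $u$ and $u'$. Its \emph{load} at $v$ is $\omega(v)=\Pr[v\in P(u,u')]$, where $u$ and $u'$ are drawn independently from $\mu$.
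\end{defn}
Whenever we draw several routes, they are independent given their endpoints.

\subsection{Minors}
A \emph{$K_q$-model}, or clique model of order $q$, is a family of $q$ disjoint connected node sets, called branch sets, any two of which are adjacent.

\begin{theorem}[Kostochka \cite{Kos}, Thomason \cite{Tho}]\label{thm:KT}
There is an integer $\tau=O(h\sqrt{\log h})$, $\tau\ge2$, such that every $K_h$-minor-free graph on $n$ nodes has at most $\tau n$ edges.
\end{theorem}

The next lemma is a form of a theorem of Robertson and Seymour \cite{RS}. Appendix~\ref{app:rooted} gives a proof that follows their argument.

\begin{lemma}\label{lem:rooted}
Let $B_1,\dots,B_p$ be a clique model and let $z_1,\dots,z_p$ be distinct nodes outside it. Suppose there are connected sets $F_j\supseteq B_j\cup\{z_j\}$ such that no node lies in more than three of them. Then there is a clique model of order at least $(p-2)/9$ in which every branch set contains some $z_j$.
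\end{lemma}

\subsection{Rounding and random walks}
We use two rounding facts. The first is the Beck--Fiala theorem \cite{BF}. If each element lies in at most $s$ sets of a set system, then any vector with entries in $[0,1]$ can be rounded to a $0/1$ vector so that the sum over each set changes by at most $s$.

The second follows from the integrality of the flow polytope. Suppose paths from $X$ to $X'$ have nonnegative weights, and the weight through each node is at most $1$. Then there is a random family of disjoint paths from $X$ to $X'$ whose expected size is the total weight, and which covers each node with probability at most the weight through it.

Consider a lazy reversible Markov chain with stationary measure $\pi$ and conductance $\Phi$. Its spectral gap is at least $\Phi^2/2$ \cite{SJ}. Suppose the gap is at least $\gamma$, and let $N_A$ count the visits to $A$ among $\ell$ consecutive states of the stationary chain. Then
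\begin{align}
\Pr[N_A=0]&\le(1-\pi(A))\,(1-\gamma\pi(A))^{\ell-1},\label{eq:miss}\\
\Ex N_A^2&\le\ell^2\pi(A)^2+2\ell\pi(A)/\gamma .\label{eq:second}
\end{align}
The first bound is from \cite[Theorem 5.4]{MORSS}, in the form used in \cite{KN}. The second holds because the covariance of two visits $j$ steps apart is at most $(1-\gamma)^j\pi(A)$.

\section{From Cuts to Routings}\label{sec:flow}
This section proves the following theorem.

\begin{theorem}\label{thm:flow}
Suppose a polymatroidal network on a $K_h$-minor-free graph with $n\ge2$ nodes has no balanced cut of cost at most $k$, where $k>0$. Then it has a routing by paths in which the probabilities $\omega(e)$ of using the edges satisfy
\[
\sum_{e\in S}\omega(e)\le O(L)\,\frac{\rho_v(S)}{k}\qquad\text{for all $v$ and all $S\subseteq\delta(v)$.}
\]
Moreover, $\omega(v)\le2\sum_{e\in\delta(v)}\omega(e)$ for all $v$.
\end{theorem}

A map $g$ from a metric space to $\mathbb R$ is a \emph{contraction} if it is $1$-Lipschitz. The lemma below combines an argument of Rabinovich \cite{Rab} with the decompositions of \cite{CF}. See Appendix~\ref{app:line}.

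\begin{lemma}\label{lem:line}
Consider a connected $K_h$-minor-free graph with nonnegative edge lengths, and let $u,u'$ be independent nodes with a common law $\mu$. There is a contraction $g$ with $\Ex|g(u)-g(u')|\ge\Omega(1/L)\,\Ex\,\dist(u,u')$.
\end{lemma}

The next lemma is the key lemma of \cite{CKRV}. We include its short proof.

\begin{lemma}[\cite{CKRV}]\label{lem:sweep}
Let each edge $e=uv$ have length $\ell(e,u)+\ell(e,v)$, with both terms nonnegative. Let $g$ be a contraction and let $S_\theta=\{v:g(v)\le\theta\}$. Then
\[
\int_{\mathbb R}\nu(\delta(S_\theta))\,d\theta\le2\sum_v\hrho_v(\ell(\cdot,v)).
\]
\end{lemma}
\begin{proof}
An edge $e\in\delta(S_\theta)$ has an end $v$ with $|g(v)-\theta|\le\ell(e,v)$. Assign it to that end. Then $v$ pays at most $\rho_v(\{e:\ell(e,v)\ge|g(v)-\theta|\})$, and the integral of this over $\theta$ is $2\hrho_v(\ell(\cdot,v))$.
\end{proof}

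\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Consider pairs $(F,R)$ such that $R$ is a component of $G-F$, $|R|>n/2$ and $\nu(F)\le k(1-|R|/n)$. There is one with $F=\emptyset$. Choose one with $|R|$ minimum, let $\mu$ be uniform on $R$, and work in $G[R]$. We claim that
\begin{equation}\label{eq:expand}
\nu(\delta(S))\ge\tfrac k2\,\mu(S)(1-\mu(S))\qquad\text{for all }S\subseteq R.
\end{equation}
Otherwise some nonempty $S$ with $|S|\le|R|/2$ has $\nu(\delta(S))\le k|S|/n$. Then $F\cup\delta(S)$ costs at most $k(1-|R\setminus S|/n)$, so it is not balanced. Its large component lies in $R\setminus S$, contrary to the choice of $R$.

Let $\kappa$ be the minimum of $\max_{v,S}\sum_{e\in S}\omega(e)/\rho_v(S)$ over routings by paths with measure $\mu$. Linear programming duality gives numbers $y_{v,S}\ge0$ with $\sum_{v,S}y_{v,S}\rho_v(S)=1$ such that $\kappa=\Ex\,\dist(u,u')$ for the lengths $\ell(e,v)=\sum_{S\ni e}y_{v,S}$. By subadditivity, $\sum_v\hrho_v(\ell(\cdot,v))\le1$. Take $g$ from Lemma~\ref{lem:line}. Lemma~\ref{lem:sweep} and \eqref{eq:expand} give
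\[
2\ge\frac k2\int\mu(S_\theta)(1-\mu(S_\theta))\,d\theta=\frac k4\,\Ex|g(u)-g(u')|\ge\Omega(k\kappa/L).
\]
Finally, a path through $v$ uses an edge at $v$ unless both its endpoints equal $v$. Since $|R|\ge2$, this is no more likely than the event that exactly one endpoint equals $v$.
\end{proof}

\section{Complete Minors in Expanders}\label{sec:expander}
\begin{defn}
Let $0<\varepsilon\le1/2$ and $\Delta\ge1$. Let $H$ be a connected graph with $m\ge1$ edges and maximum degree at most $\Delta$. A \emph{hub} is a node of degree at least $\varepsilon\Delta$. We call $H$ an \emph{$(\varepsilon,\Delta)$-expander} if its hubs have volume at least $m/2$, and $|\delta(S)|\ge\varepsilon\,\vol(S)$ whenever $\vol(S)\le m$.
\end{defn}

\begin{theorem}\label{thm:expander}
There is an absolute constant $C$ such that every $(\varepsilon,\Delta)$-expander with $n$ nodes and $m$ edges has a clique model of order at least
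\[
\varepsilon^C\,\frac{m}{\sqrt{\Delta n\log(2\Delta)}}.
\]
The model has at most $\max\{1,m/\Delta\}$ nodes, and each branch set contains a hub.
\end{theorem}

\begin{corollary}\label{cor:KN}
Let $G$ have $n\ge2$ nodes and maximum degree at most $d$, where $d\ge3$. If $|\delta(S)|\ge\varepsilon d|S|$ whenever $|S|\le n/2$, then $G$ has a complete minor of order $\Omega_\varepsilon(\sqrt{nd/\log d})$.
\end{corollary}
\begin{proof}
We may assume $\varepsilon\le1/2$. Every node is a hub, $G$ is an $(\varepsilon,d)$-expander, and $m\ge\varepsilon dn/2$.
\end{proof}
Random graphs show that this order cannot be improved \cite{KN}.

As in \cite{PRS,KN}, we build branch sets one at a time and discard those with few edges to the unused part of the graph. As in \cite{KN}, they come from random walks. The difficulty is that a branch set could keep many edges but few distinct neighbors. We rule this out by imposing a second moment condition when the set is created. The condition does not refer to the unused part, so it remains valid later.

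\begin{proof}[Proof of Theorem~\ref{thm:expander}]
Call the graph $H$ \emph{sparse} if $\Delta\le\sqrt n$ and \emph{dense} otherwise. Put $\Lambda=\log(2\Delta)$ in the sparse case and $\Lambda=1$ in the dense case. For a large constant $C_0$, let
\[
\phi=\frac\varepsilon4,\qquad\gamma=\frac{\phi^2}8,\qquad\beta=\frac\gamma{24},\qquad
\ell=\Big\lceil\varepsilon^{-C_0}\sqrt{n\Lambda/\Delta}\Big\rceil,\qquad
Q=\Big\lfloor\frac{\varepsilon m}{100\Delta\ell}\Big\rfloor .
\]
There is a hub, so $n\ge\varepsilon\Delta$. In both cases it follows that
\begin{equation}\label{eq:ell}
\min\{\ell,\ \ell^2\Delta/n\}\ge\varepsilon^{1-C_0}\Lambda .
\end{equation}
If $Q<8$, a single hub is a large enough model. So assume $Q\ge8$.

A \emph{block} is a connected set $T$ with a subset $T^\circ$ such that:
\begin{enumerate}
\item[(i)] $|T^\circ|\le\ell$, and $T^\circ$ contains at least $\beta\ell$ hubs;
\item[(ii)] $\sum_v|N(v)\cap T^\circ|^2/\deg(v)\le K$, where $K=\frac{6\ell\Delta}{\beta m}(\ell\Delta+n/\gamma)$ and $N(v)$ is the set of neighbors of $v$;
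\item[(iii)] $|T\setminus T^\circ|\le\phi\varepsilon\beta\ell/2$.
\end{enumerate}
Consider partitions of the nodes into a set $W$, blocks $T_1,\dots,T_j$ with $j\le Q$, and a set $U$, such that $\vol(W)\le m/10$ and $e(W,U)\le\phi\,\vol(W)$. In the sparse case we require each block to be adjacent to all earlier blocks. In the dense case we allow each block $Q/4$ exceptions. The trivial partition, with all nodes in $U$, qualifies. Choose a partition with $|W|$ maximum and, subject to this, $j$ maximum. The blocks have total volume at most $2\ell\Delta Q\le\varepsilon m/50$.

Let $X$ be one of the blocks, or a nonempty subset of $U$ with $\vol(X)\le\vol(U)/2$. We claim that
\begin{equation}\label{eq:alive}
e(X,U\setminus X)>\phi\,\vol(X).
\end{equation}
If not, let $W'=W\cup X$. Then $e(W',U\setminus X)\le\phi\,\vol(W')$ and $\vol(W')\le1.1m$. Expansion gives
\[
\tfrac34\varepsilon\,\vol(W')\le|\delta(W')|\le\phi\,\vol(W')+\varepsilon m/50 .
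\]
So $\vol(W')\le m/25$, and moving $X$ to $W$ gives a valid partition. This contradicts the choice of $W$.

Suppose that $j<Q$. We construct another block. Consider the chain on $U$ that moves from $u$ to each neighbor in $U$ with probability $1/(2\deg(u))$ and otherwise stays. Its stationary measure is $\pi(u)=\deg(u)/\vol(U)$. By \eqref{eq:alive} its gap is at least $\gamma$. We have $\vol(U)\ge m$, and the hubs in $U$ have measure at least $1/6$. Let $T^\circ$ be the set of nodes seen in $\ell$ consecutive states of the stationary chain.

Since $\ell\pi(u)\le1$, a node $u$ is seen with probability at least $\gamma\ell\pi(u)/2$, by \eqref{eq:miss}. The number of hubs seen therefore has mean at least $2\beta\ell$, and it never exceeds $\ell$. So (i) holds with probability at least $\beta$. By \eqref{eq:second} and $\pi(N(v))\le\deg(v)\Delta/m$, the sum in (ii) has mean at most $\beta K/3$. So (ii) fails with probability at most $\beta/3$.

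For $i\le j$, let $A_i$ be the set of neighbors of $T_i^\circ$ in $U$. By \eqref{eq:alive}, (i) and (iii), we have $e(T_i^\circ,U)\ge\phi\varepsilon\beta\ell\Delta/2$. By (ii) and the Cauchy--Schwarz inequality, $\vol(A_i)\ge e(T_i^\circ,U)^2/K$. Hence
\[
\pi(A_i)\ge p:=\varepsilon^{C'}\min\{1,\ell\Delta/n\},
\]
where $C'$ does not depend on $C_0$. Put $a=\gamma\ell/2$. By \eqref{eq:ell}, increasing $C_0$ makes $ap/\Lambda$ larger than any prescribed power of $1/\varepsilon$.

In the dense case, the expected number of sets $A_i$ missed by $T^\circ$ is at most $Qe^{-ap}\le(\beta/3)(Q/4)$. With positive probability, then, $T=T^\circ$ is a block that misses at most $Q/4$ of them.

In the sparse case, form $T$ by adding a shortest path in $H[U]$ from $T^\circ$ to each $A_i$. Let $x_r$ be the measure of the ball of radius $r$ around $A_i$ in $H[U]$. By \eqref{eq:alive}, the ratio $(1-x_r)/x_r$ falls by a factor of at least $1+\phi$ when $r$ increases by one. Also $xe^{-ax}$ is decreasing for $x\ge p$. So by \eqref{eq:miss},
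\[
\Ex\,\dist(T^\circ,A_i)\le\sum_{r\ge0}(1-x_r)e^{-ax_r}\le pe^{-ap}\sum_{r\ge0}\frac{1-x_r}{x_r}\le\frac{2e^{-ap}}\phi .
\]
We have $Q/\ell\le m/(\Delta\ell^2)\le m/n\le\Delta$. Thus $\Ex|T\setminus T^\circ|\le2\Delta\ell e^{-ap}/\phi$. As $\Lambda=\log(2\Delta)$, for large $C_0$ this is at most $\beta/3$ times the bound in (iii). With positive probability, then, $T$ is a block that meets every $A_i$.

Either case contradicts the choice of $j$, so $j=Q$. The blocks have at most $2\ell Q\le m/\Delta$ nodes in total, and each contains a hub. In the sparse case they form the required model. In the dense case at least $Q^2/8$ pairs of blocks are adjacent. Theorem~\ref{thm:KT} then gives a model of order $\Omega(Q/\sqrt{\log Q})$ whose branch sets are unions of blocks. This suffices because $Q\le n<\Delta^2$.
\end{proof}

\section{Separators in Minor-Free Graphs}\label{sec:main}
We can now state the separator theorems.

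\begin{theorem}\label{thm:mixed}
Let $G$ be a $K_h$-minor-free graph on $n\ge2$ nodes and let $t\ge1$. There are sets $S\subseteq V$ and $F\subseteq E$ with
\[
t|S|+|F|\le h(\log h)^{O(1)}\sqrt{tn}
\]
such that each component of $G-S-F$ has at most $n/2$ nodes. In particular, if $G$ has maximum degree $\Delta\ge1$, it has a balanced edge separator of size at most $h(\log h)^{O(1)}\sqrt{\Delta n}$.
\end{theorem}

\begin{theorem}\label{thm:volume}
A $K_h$-minor-free graph with $n\ge2$ nodes and maximum degree $\Delta\ge1$ has a balanced node separator $S$ with $\vol(S)\le h(\log h)^{O(1)}\sqrt{\Delta n}$. If the graph is $d$-regular, then $|S|\le h(\log h)^{O(1)}\sqrt{n/d}$.
\end{theorem}

\begin{remark}\label{rem:tight}
Let $h$ be large. Take a cubic expander with $\Theta(h^2)$ nodes and fewer than $\binom h2$ edges, and replace each edge by $\lceil t\rceil$ parallel paths of length two. The result is $K_h$-minor-free, with $n=\Theta(h^2t)$ and $\Delta=\Theta(t)$. Its edge expansion is bounded below by a constant. So every balanced separator costs $\Omega(n)=\Omega(h\sqrt{tn})$.

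The logarithmic factor cannot be removed altogether. For a suitable $n=\Theta(h\sqrt{\log h})$, the random graph $G(n,1/2)$ is typically $K_h$-minor-free \cite{BCE}. Its balanced edge separators have size $\Omega(n^2)=\Omega(h\sqrt{\log h}\sqrt{\Delta n})$.
\end{remark}

Both theorems follow from Theorem~\ref{thm:flow} and the next statement, which limits how light a routing can be. In it, $n$ and $\Delta$ are free parameters.

\begin{theorem}\label{thm:core}
Let $G$ be $K_h$-minor-free, and let $k,n>0$ and $\Delta\ge1$ be real. Let $G_0$ be a subgraph with at most $n$ nodes and maximum degree at most $\Delta$. Let $\xi:V\to[0,\Delta]$ satisfy $\sum_v\xi(v)^2\le\Delta n$, and put $c(v)=\deg_{G_0}(v)+\xi(v)$. If $G$ has a routing with $\omega(v)\le c(v)/k$ for all $v$, then $k\lesssim h\sqrt{\Delta n}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:mixed} and~\ref{thm:volume}]
Take $\rho_v(S)=\min\{|S|,t\}$, and suppose there is no balanced cut of cost at most $k$. By Theorem~\ref{thm:flow}, for some $k'=\Omega(k/L)$ the numbers $k'\omega(e)$ lie in $[0,1]$ and sum to at most $t$ at each node. Round them by the Beck--Fiala theorem. We obtain a subgraph $G_0$ of maximum degree at most $t+2$ with $\omega(v)\le2(\deg_{G_0}(v)+2)/k'$. Apply Theorem~\ref{thm:core} with $\xi\equiv2$ and parameters $k'/2$, $2n$ and $t+2$. It gives $k\lesssim h\sqrt{tn}$.

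So there is a balanced cut of cost $\lesssim h\sqrt{tn}$. In an optimal assignment of its edges, let $S$ be the set of nodes that receive at least $t$ edges. Let $F$ consist of the edges assigned to other nodes. Then $t|S|+|F|$ is the cost of the cut. When $t=\Delta$, the cost of a cut is simply its size.

For Theorem~\ref{thm:volume}, take $\rho_v(S)=\deg(v)$ for all nonempty $S$, and apply Theorem~\ref{thm:core} with $G_0=G$ and $\xi\equiv0$. The separator is the set of nodes that receive an edge.
\end{proof}

The rest of this section proves Theorem~\ref{thm:core}. Put $\Gamma=k^2/(\Delta n)$, so that the goal is $\Gamma\lesssim h^2$. The following reduction is proved in Appendix~\ref{app:degree}. From now on we assume $\Delta\le2\tau^3$.

\begin{lemma}\label{lem:degree}
It suffices to prove Theorem~\ref{thm:core} when $\Delta\le2\tau^3$.
\end{lemma}

\subsection{Rooms}
\begin{lemma}\label{lem:rooms}
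For some $\varepsilon=\Omega(1/L)$, all but $2n$ edges of $G_0$ can be partitioned into subgraphs $H_i$, called \emph{rooms}, with the following properties. Each $H_i$ is an $(\varepsilon,\Delta_i)$-expander with $h^{O(1)}$ nodes, for some $\Delta_i\le\Delta$. The rooms fall into $O(L^2)$ families, each consisting of node-disjoint rooms.
\end{lemma}
\begin{proof}
Apply the $O(h^{3/2}\sqrt n)$ separator theorem of \cite{AST} recursively. Deleting $O(h^{3/2}n/\sqrt s)$ nodes leaves components with at most $s$ nodes. For a suitable $s=O(h^3\Delta^2)$, at most $n$ edges are lost.

We now extract one family at a time, as long as $m'>n$ edges remain. Classify the remaining edges by the larger of the current degrees of their ends, using the ranges $(\Delta2^{-j-1},\Delta2^{-j}]$. Some class $E'$, with range $(\Delta'/2,\Delta']$, has $\Omega(m'/L)$ edges. It has maximum degree at most $\Delta'$. It also has a vertex cover $B$ with $|B|\le4m'/\Delta'=O(L|E'|/\Delta')$.

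Apply the usual expander decomposition to $E'$. That is, while a piece has a cut with fewer than $\varepsilon$ times as many edges as the volume of its smaller side, delete the cut and charge it to that side. An end of an edge is charged $O(L)$ times, because the volume of its piece halves each time. For a small enough $\varepsilon=\Omega(1/L)$, half of $E'$ survives.

Discard isolated nodes, and discard each piece $H$ with $|B\cap V(H)|>4|B||E(H)|/|E'|$. At least a quarter of $E'$ remains. In a remaining piece, the nodes of $B$ of degree below $\varepsilon\Delta'$ cover $O(\varepsilon L)|E(H)|\le|E(H)|/2$ edges. So the piece is an $(\varepsilon,\Delta')$-expander.

Each family takes an $\Omega(1/L)$ fraction of the remaining edges. We start with at most $\Delta n$ edges, so there are $O(L^2)$ families.
\end{proof}

Let $H_i$ have $n_i$ nodes, $m_i$ edges and degrees $\deg_i$, and let $\pi_i(v)=\deg_i(v)/(2m_i)$. Note that $\sum_in_i\lesssim n$ and $n_i,m_i\ge\varepsilon\Delta_i$.

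For some $T=O(L^3)$, the lazy walk of $T$ steps in $H_i$ from any node $x$ ends at any node $z$ with probability at least $\pi_i(z)/2$. The \emph{bridge} $b_i(x,z)$ is the node set of this walk, conditioned on ending at $z$. If $z\sim\pi_i$, the bridge visits a given node with at most twice the probability that the unconditioned walk does. By stationarity,
\begin{equation}\label{eq:bridge}
\sum_x\deg_i(x)\Pr[v\in b_i(x,z)]\le2(T+1)\deg_i(v)\qquad(z\sim\pi_i).
\end{equation}

If the rooms together contain at least $c(v)/2$ edges at $v$, and at least one, let the \emph{home} of $v$ be a room with $\deg_i(v)$ maximum. Then $c(v)\lesssim\deg_i(v)$. For a node without a home, $c(v)$ is at most twice the sum of $\xi(v)$ and the number of edges of $G_0$ at $v$ that lie in no room. Hence
\begin{equation}\label{eq:homeless}
\sum_{v\text{ without a home}}c(v)^2=O(\Delta n).
\end{equation}

\subsection{Shortening the routes}
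We may assume that the given routes $P(u,u')$ are paths. Scan such a path from $u$. If the current node $x$ has no home, \emph{keep} it and move on. If its home is $H_i$, let $x'$ be the last node of the path with the same home. Draw a \emph{junction} $z\sim\pi_i$, replace the subpath from $x$ to $x'$ by $b_i(x,z)\cup b_i(x',z)$, and continue after $x'$. In this case we say that the route \emph{uses} room $i$.

The result is a connected set $P'(u,u')$ that contains $u$ and $u'$. No room is used twice. Define the \emph{price} of the route as
\[
Y=\sum_{i\text{ used}}\Delta_i+\sum_{v\text{ kept}}c(v).
\]
The price and the set of rooms used depend only on the original path. A node $x$ with home $H_i$ lies on that path with probability $\lesssim\deg_i(x)/k$. Together with \eqref{eq:bridge} this gives
\begin{equation}\label{eq:roomload}
\Pr[i\text{ is used}]\lesssim m_i/k,\qquad\Pr[v\text{ is on a bridge of room }i]\lesssim\Delta_i/k .
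\end{equation}
The next lemma picks a typical price and discards the routes that cost more.

\begin{lemma}\label{lem:trim}
There are a number $D\ge1$ and a set $U^*$ of nodes for which the following hold. Put
\[
Y_0=D\Delta n/k,\qquad M=k/Y_0=\Gamma/D,\qquad\Delta_0=\min\{\Delta,Y_0\},
\]
and let $\omega_0(v)=\Pr[Y\le Y_0\text{ and }v\in P'(u,u')]$.
\begin{enumerate}
\item[(a)] We have $\omega_0(v)\lesssim\Delta_0/k\le1/M$ for all $v$, and $\sum_v\omega_0(v)^2\lesssim1/M$.
\item[(b)] There is a routing $P^*$ with load $\omega^*\lesssim\omega_0$, whose measure $\mu^*$ is $\mu$ conditioned on $U^*$.
\item[(c)] If $D>1$, the event $\cB=\{u\in U^*,\ Y_0/2<Y\le Y_0\}$ has probability $\gtrsim1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:homeless} and \eqref{eq:roomload}, $\Ex Y\lesssim\Delta^2n/k$. Consider the thresholds $y_j=2^j\Delta n/k$ for $0\le j\le j^*$, where $j^*=O(L)$ and $y_{j^*}\ge20\,\Ex Y$. For a set of nodes $u$ of measure at least $1/2$ we have $\Pr[Y\le y_{j^*}\mid u]\ge0.9$.

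For such a node, let $j_1$ be the least index with $\Pr[Y\le y_{j_1}\mid u]\ge3/4$. If $j_1=0$, put $j(u)=0$. Otherwise the intervals $(y_{j-1},y_j]$ with $j_1\le j\le j^*$ have total conditional probability at least $0.15$. Let $j(u)$ be the index of one with conditional probability $\Omega(1/L)$. Some value $j$ of $j(u)$ is taken on a set $U^*$ of measure $\Omega(1/L)$. Set $D=2^j$. This gives (c).

For $u,u'\in U^*$, draw $x\sim\mu$ and the routes $P'(u,x)$ and $P'(u',x)$. Both have price at most $Y_0$ with probability at least $1/2$. Let $P^*(u,u')$ be their union, conditioned on this event. Then $\omega^*\le4\omega_0/\mu(U^*)$, which gives (b).

For (a), bound $\omega_0(v)$ by a sum of $O(L^2)$ terms: one for each room that contains $v$, and one for the event that $v$ is kept. The term for room $i$ is $\lesssim\Delta_i/k$ and vanishes unless $\Delta_i\le Y_0$. Its sum over $v$ is at most $2(T+1)\Pr[Y\le Y_0,\ i\text{ is used}]$. The last term is at most $c(v)/k$ and vanishes unless $c(v)\le Y_0$. This proves the first bound. By the Cauchy--Schwarz inequality it also gives $\sum_v\omega_0(v)^2\lesssim\Ex[Y\mathbf 1_{Y\le Y_0}]/k\le1/M$.
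\end{proof}

\subsection{Cliques in the rooms}
If $D$ is large, the rooms that account for the price contain cliques that are well attached to the routing.

\begin{lemma}\label{lem:cliques}
Suppose $D\ge L^{C_1}$ for a sufficiently large constant $C_1$. Then there are an integer $q$ and a probability distribution $(w_i)$ on a family of node-disjoint rooms with the following properties.
\begin{enumerate}
\item[(a)] We have $D\lesssim q<h$. Each of these rooms has a $K_q$-model with $\lesssim q^2/D$ nodes and with a hub in every branch set.
\item[(b)] We have $w_i\lesssim q^2/\Gamma$.
\item[(c)] Each of these rooms has a random connected set $\Lambda_i$ that contains a node $z\sim\pi_i$ and a node $y\sim\mu^*$. For all $v$,
\[
q\Pr[v\in\Lambda_i]\lesssim1\qquad\text{and}\qquad\sum_iw_i\Pr[v\in\Lambda_i]\lesssim\omega_0(v).
\]
\end{enumerate}
The implied constants do not depend on $C_1$.
\end{lemma}
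\begin{proof}
Let $f_i=k\Pr[\cB\text{ and $i$ is used}]$, and consider only rooms with $f_i>0$. They satisfy $\Delta_i\le\Delta_0$, and $f_i\lesssim m_i$ by \eqref{eq:roomload}. By \eqref{eq:homeless}, kept nodes contribute $O(Y_0/D)$ to $\Ex Y$. So Lemma~\ref{lem:trim}(c) gives
\[
\sum_if_i\Delta_i\gtrsim kY_0=D\Delta n.
\]
Since $\sum_in_i\lesssim n$, half of this sum comes from rooms with $f_i\Delta_i\gtrsim D\Delta n_i$. We retain only those. With $\sigma_i=\sqrt{n_i/\Delta_i}\gtrsim1$, their defining property reads
\begin{equation}\label{eq:rich}
f_i\gtrsim D\Delta\sigma_i^2 .
\end{equation}

By Theorem~\ref{thm:expander}, $H_i$ has a clique model of order $Q_i\gtrsim m_i/(\Delta_i\sigma_i)$ with $\lesssim m_i/\Delta_i$ nodes. Its branch sets have average size $\lesssim\sigma_i$. Put $q_i=\min\{f_i/\Delta_0,\,Q_i\}$. We claim that
\begin{equation}\label{eq:qi}
q_i\gtrsim D\sigma_i\qquad\text{and}\qquad q_i^2Y_0^2\gtrsim Df_i\Delta_i .
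\end{equation}
Suppose $q_i=f_i/\Delta_0$. Then \eqref{eq:rich} gives $q_i\gtrsim D\sigma_i^2$, and $q_i^2Y_0^2\ge q_if_i\Delta_0\gtrsim Df_i\Delta_i$. Suppose instead that $q_i=Q_i\gtrsim f_i/(\Delta_i\sigma_i)$. Then \eqref{eq:rich} gives $q_i\gtrsim D\sigma_i$, and $q_i^2Y_0^2\gtrsim f_i^2/\sigma_i^2\gtrsim Df_i\Delta$. This proves the claim.

For large $C_1$ we have $1\le q_i<h$. By pigeonhole there are a power of two $q$, and a set $I$ of retained rooms from one family of Lemma~\ref{lem:rooms}, such that $q\le q_i<2q$ for $i\in I$ and $\sum_{i\in I}f_i\Delta_i\gtrsim kY_0$. Let $w_i$ be proportional to $f_i\Delta_i$ on $I$. The $q$ smallest branch sets in room $i$ have $\lesssim q\sigma_i\lesssim q^2/D$ nodes, which gives (a). By \eqref{eq:qi},
\[
w_i\lesssim\frac{f_i\Delta_i}{kY_0}\lesssim\frac{q^2Y_0}{Dk}=\frac{q^2}\Gamma,
\]
which gives (b).

To define $\Lambda_i$, draw $P'(u,u')$ conditioned on $\cB$ and on the use of room $i$. Its junction $z$ in that room has law $\pi_i$. Draw an independent $y\sim\mu^*$, and let $\Lambda_i=P'(u,u')\cup P^*(u,y)$. Then
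\[
\frac{f_i}k\Pr[v\in\Lambda_i]\le\omega_0(v)+\omega^*(v)\lesssim\frac{\Delta_0}k .
\]
As $q\le f_i/\Delta_0$, this is the first bound in (c). On the event $\cB$, the values $\Delta_i$ of the rooms used sum to at most $Y_0$. Therefore
\[
\sum_i\frac{f_i\Delta_i}k\Pr[v\in\Lambda_i]\le Y_0\,(\omega_0(v)+\omega^*(v)),
\]
and the second bound follows.
\end{proof}

\subsection{Assembling a dense minor}
We speak of the \emph{large case} if $D\ge L^{C_1}$, and then take $q$ from Lemma~\ref{lem:cliques}. In the remaining \emph{small case} we put $q=2$. In both cases $q<h$ and $D\lesssim q$, so
\begin{equation}\label{eq:M}
1/M\lesssim q/\Gamma .
\end{equation}
Let $\eta=L^{-C_2}$. The constant $C_2$ is chosen last. Until the final step, no implied constant depends on it. Put $J=\lfloor\eta\Gamma/q^2\rfloor$. If $J=0$ then $\Gamma<h^2/\eta$ and we are done, so assume $J\ge1$.

We sample $J$ independent \emph{units}, each a list of node sets called \emph{pieces}. To sample a unit, draw independent nodes $u_j,u_j',u_j''\sim\mu^*$ for $1\le j\le q$. Its pieces include the \emph{connectors} $P^*(u_j,u_j')$ and the \emph{stems} $P^*(u_j',u_j'')$. In the small case the only other piece is $P^*(u_1,u_2)$.

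In the large case we draw a room $i$ with probability $w_i$, and there are two other pieces. One is the $K_q$-model of the room. Fix a hub $x_j$ in its $j$th branch set. The other piece is the \emph{linkage} given by the next lemma. It is sampled using only $i$, the nodes $u_1,\dots,u_q$ and fresh randomness.

\begin{lemma}\label{lem:linkage}
In the large case, given $i$, there is a random family of disjoint paths from $\{x_1,\dots,x_q\}$ to $\{u_1,\dots,u_q\}$ of expected size $\gtrsim q$. It covers each node $v$ with probability at most
\[
\sum_j\Pr[v\in b_i(x_j,z)]+q\Pr[v\in\Lambda_i]+q\,\omega^*(v),\qquad\text{where }z\sim\pi_i.
\]
Here the expectation and the probability include the choice of $u_1,\dots,u_q$.
\end{lemma}
\begin{proof}
Fix $u_1,\dots,u_q$. The random set $b_i(x_j,z)\cup\Lambda_i\cup P^*(y,u_j)$, with $z$ and $y$ taken from $\Lambda_i$, contains a path from $x_j$ to $u_j$. The law of this path is a flow of value one. Add these $q$ flows.

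The $x_j$ are distinct hubs. So by \eqref{eq:bridge} and Lemma~\ref{lem:cliques}(c), the first two parts of these sets put weight at most $\lambda$ on any node, for some $\lambda\lesssim1$. The third part puts weight at most $s(v)=\sum_js_j(v)$ on $v$, where $s_j(v)=\Pr[v\in P^*(y,u_j)\mid u_j]\le1$.

Delete all flow through nodes with $s(v)>2$. At such a node,
\[
s(v)\le s(v)(s(v)-1)\le\sum_{j\ne j'}s_j(v)s_{j'}(v).
\]
The variables $s_j(v)$ are independent with mean $\omega^*(v)$. So the expected amount deleted is $\lesssim q^2\sum_v\omega^*(v)^2\lesssim q^2/M$. By \eqref{eq:M} and $J\ge1$ this is $\lesssim\eta q$, and hence at most $q/2$ for large $C_2$. Divide the remaining flow by $\lambda+2$ and round it as in Section~\ref{sec:prelim}.
\end{proof}

Given its room $i$, the expected number of pieces of a unit that contain $v$ is at most $\alpha_i(v)+\beta_i(v)$, where
\[
\alpha_i(v)=\mathbf 1[v\text{ is in the model}]+\sum_j\Pr[v\in b_i(x_j,z)],\qquad
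\beta_i(v)=q\Pr[v\in\Lambda_i]+3q\,\omega^*(v).
\]
The function $\alpha_i$ vanishes outside $H_i$. Let $\alpha$ and $\beta$ be the averages of these functions with weights $w_i$. By Lemma~\ref{lem:cliques}, $\sum_v\alpha(v)\lesssim q^2/D$ and $\beta\lesssim q\,\omega_0$. In the small case the same bounds hold with $\alpha=0$ and $\beta=5\omega^*$. Lemma~\ref{lem:trim}(a) and \eqref{eq:M} now give
\begin{equation}\label{eq:overlap}
\sum_v\omega_0(v)(\alpha(v)+\beta(v))\lesssim\frac{q^2}{DM}+\frac qM\lesssim\frac{q^2}\Gamma\le\frac\eta J .
\end{equation}

\begin{lemma}\label{lem:cells}
Inside the union of the pieces of each unit, one can choose a possibly empty clique model in which every branch set contains a whole stem of that unit. This can be done so that the models of different units are disjoint, and the expected total number of pairs of branch sets that belong to a common model is $\gtrsim Jq^2$.
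\end{lemma}
\begin{proof}
A \emph{clash} is a node together with two pieces that contain it, where the pieces are of one of these kinds:
\begin{enumerate}
\item[(1)] pieces of different units, which in the large case have different rooms;
\item[(2)] two connectors of one unit;
\item[(3)] a stem and another piece of the same unit, other than its own connector.
\end{enumerate}
Different rooms in our family are disjoint. So two given units have at most $\sum_v\beta(v)(2\alpha(v)+\beta(v))$ clashes of kind (1) in expectation, and by \eqref{eq:overlap} this is $\lesssim\eta q/J$. In kinds (2) and (3) the two pieces are independent, and one of them is a route with load $\omega^*$. So \eqref{eq:overlap} applies to them as well. In total, a unit takes part in $\lesssim\eta q$ clashes in expectation.

In the small case, a unit has no clash with probability at least $1/2$. Its pieces then form a connected set that contains two disjoint stems. The stems extend to a $K_2$-model inside this set.

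In the large case, each path of the linkage determines a \emph{strand}. This is the union of the path, the branch set where it starts, and the connector and stem of one index $j$ for which it ends at $u_j$. Different paths give different branch sets and different indices. Discard a strand if its own part of one of these four pieces contains the node of a clash involving that piece. A clash discards at most two strands. Also discard all strands of a unit whose room was drawn by another unit. By Lemma~\ref{lem:cliques}(b), this happens with probability $\lesssim\eta$. By Lemma~\ref{lem:linkage}, for large $C_2$ the number $p$ of strands left in a unit has $\Ex p\gtrsim q$.

The remaining strands of different units are disjoint. Take the union of those of one unit, and contract each of their stems to a node. The new nodes are distinct and lie outside the clique model. Every node lies in at most three strands. Lemma~\ref{lem:rooted} therefore gives a model of order $r\ge(p-2)/9$ with a stem in each branch set. Since $q\gtrsim D\ge L^{C_1}$, for large $C_1$ we have $\Ex r\ge2$ and $\Ex r\gtrsim q$. By convexity, $\Ex\binom r2\gtrsim q^2$.
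\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Call the branch sets of Lemma~\ref{lem:cells} \emph{cells}, and designate one stem in each cell. Call two cells of the same unit a \emph{contact}. There are at most $Jq^2/2$ contacts, and each cell is in fewer than $q$ of them.

Let $N=\lceil10q\sqrt J\rceil$, and draw independent nodes $a_1,\dots,a_N\sim\mu^*$. Give each stem $P^*(u_j',u_j'')$ an independent uniform label $l\in\{1,\dots,N\}$ and a \emph{tail} $P^*(u_j'',a_l)$. A cell inherits the label and the tail of its designated stem.

A tail is \emph{bad} if it meets a piece other than its own stem, or a tail with another label. Given the labels, it is independent of each of these sets. By \eqref{eq:overlap} and \eqref{eq:M}, it is bad with probability $\lesssim\eta+Jq/M\lesssim\eta$. So the expected number of contacts that involve a bad tail is $\lesssim\eta Jq^2$.

The labels are independent of the cells. Consider a given contact. The probability that its two labels coincide, or that another contact has the same pair of labels, is at most
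\[
\frac1N+\frac{2q}N+\frac{Jq^2}{N^2}<\frac12 .
\]
So for large $C_2$, some outcome has $\gtrsim Jq^2$ contacts with no bad tail, each with two different labels, and no two with the same pair of labels.

For each label $l$, take the union of the cells with label $l$ whose tails are not bad, together with their tails. If this set is nonempty, it is connected through $a_l$. The sets for different labels are disjoint. They form a minor of $G$ with at most $N$ nodes and $\gtrsim Jq^2\gtrsim N^2$ edges. Theorem~\ref{thm:KT} gives $N\lesssim h$. Finally $N^2\ge Jq^2\ge\eta\Gamma/2$, so $\Gamma\lesssim h^2$.
\end{proof}

\section{Conclusions}
The exponent of $h$ in the edge separator theorem for $K_h$-minor-free graphs is one, and the same holds along the whole trade-off between nodes and edges. Theorem~\ref{thm:mixed} also covers other polymatroidal networks on these graphs. If $\rho_v(\{e\})\le a$ and $\rho_v(\delta(v))\le b$ for all $v$ and $e$, where $a\le b$, then $\rho_v(S)\le a\min\{|S|,b/a\}$. So there is a balanced cut of cost $h(\log h)^{O(1)}\sqrt{abn}$.

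We have not tried to optimize the power of $\log h$ or to give an algorithm. By Remark~\ref{rem:tight}, the best one can hope for in general is $O(h\sqrt{\log h}\sqrt{\Delta n})$. Corollary~\ref{cor:KN} has the correct logarithmic factor for graphs whose edge expansion is comparable to their maximum degree. For arbitrary graphs the correct factor remains open.

\appendix
\section{Proof of Lemma~\ref{lem:rooted}}\label{app:rooted}
A \emph{separation} is a pair $(A,A')$ with $A\cup A'=V$ and no edge between $A\setminus A'$ and $A'\setminus A$. Its order is $|A\cap A'|$. Given a set $Z$ and sets $B_i$, call the separation \emph{relevant} if $Z\subseteq A$ and some $B_i$ avoids $A$.

\begin{lemma}[after \cite{RS}]\label{lem:RS}
Let $|Z|=r\ge1$, and let $B_1,\dots,B_p$ be disjoint nonempty node sets with $p\ge2r$. Suppose that
\begin{enumerate}
\item[(a)] each $B_i$ is connected, or all its components meet $Z$;
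\item[(b)] any two of the sets are adjacent, or both meet $Z$;
\item[(c)] every relevant separation has order at least $r$.
\end{enumerate}
Then there is a $K_r$-model with a node of $Z$ in each branch set.
\end{lemma}
\begin{proof}
We use induction on the number of nodes plus edges. Deleting an edge inside $Z$ preserves the hypotheses, so assume there is none.

Suppose some relevant separation $(A,A')$ has order $r$ and $A'\ne V$. Put $Z'=A\cap A'$. A set $B_i$ that avoids $A$ is adjacent to all the others, so each $B_j\cap A'$ is nonempty. If $B_j$ meets $A$, then by (a) every component of $B_j\cap A'$ meets $Z'$. Hence (a) and (b) hold in $G[A']$ for $Z'$ and the sets $B_j\cap A'$. So does (c), because adding $A$ to the first side of a relevant separation of $G[A']$ gives a relevant separation of $G$ of the same order. By induction there is a model rooted at $Z'$. By (c) and Menger's theorem, $G[A]$ has $r$ disjoint paths from $Z$ to $Z'$. They extend the model as required.

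So assume there is no such separation. Suppose an edge $e$ does not join two different sets $B_i$. Contract it, and put the new node in $Z$, or in $B_i$, if an end of $e$ was there. This preserves (a) and (b). A violation of (c) would give a relevant separation of $G$ of order $r$ with both ends of $e$ in $A\cap A'$. Then $A'=V$ and $A=Z$, so $e$ would lie inside $Z$. Thus (c) is preserved and induction applies.

In the remaining case every edge joins two different sets $B_i$. By (a) and (b), the sets that meet $Z$ lie inside $Z$, and the others are single nodes forming a clique $K$ with $|K|\ge r$. All neighbors of $Z$ are in $K$. If some $Z_0\subseteq Z$ had $|N(Z_0)|<|Z_0|$, then $(Z\cup N(Z_0),V\setminus Z_0)$ would violate (c). By Hall's theorem, $Z$ can be matched into $K$. The matching edges are the branch sets.
\end{proof}

To prove Lemma~\ref{lem:rooted}, assume $p\ge3$ and let $Z=\{z_j:j\le p/3\}$. The separation $(Z,V)$ is relevant. Choose a relevant separation $(A,A')$ of minimum order $r$, so that $r\le p/3$. Every $B_j$ meets $A'$. So each $F_j$ with $z_j\in Z$ meets $Z'=A\cap A'$, and $r\ge|Z|/3\ge(p-2)/9$.

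At least $p-r\ge2r$ branch sets avoid $Z'$, and they lie in $A'\setminus A$. By minimality of $r$, Lemma~\ref{lem:RS} applies to them and to $Z'$ in $G[A']$. Minimality and Menger's theorem also give $r$ disjoint paths from $Z$ to $Z'$ in $G[A]$. Adding these paths to the model completes the proof.

\section{Proof of Lemma~\ref{lem:line}}\label{app:line}
Conroy and Filtser \cite{CF} prove the following for edge-weighted $K_h$-minor-free graphs. For every $s>0$ there is a random partition into clusters of diameter at most $s$, measured in the whole graph, such that for each node $v$ the ball of radius $\Omega(s/L)$ around $v$ lies in the cluster of $v$ with probability at least $1/2$.

Let $s=\frac14\Ex\,\dist(u,u')$, which we may assume to be positive. Suppose some set $X$ of diameter at most $s$ has $\mu(X)\ge1/2$. Take $g(v)=\dist(v,X)$. The triangle inequality gives $4s\le2\,\Ex g(u)+s$. Hence $\Ex|g(u)-g(u')|\ge\mu(X)\,\Ex g(u)\ge3s/4$.

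Otherwise every cluster has measure below $1/2$. Select each cluster independently with probability $1/2$. Let $g(v)$ be the distance from $v$ to the complement of its cluster if that cluster is selected, and $0$ otherwise. This is a contraction. With probability at least $1/16$, the ball around $u$ lies in its cluster, $u'$ is in another cluster, and only the first of these two clusters is selected. Then $|g(u)-g(u')|=\Omega(s/L)$. So some outcome $g$ has the required property.

\section{Proof of Lemma~\ref{lem:degree}}\label{app:degree}
Suppose $\Delta>2\tau^3$, and put $\theta=\tau^3/\Delta$. Degrees are taken in $G_0$. Call a node of $G_0$ \emph{low} if its degree is at most $\tau^2$, and \emph{high} if its degree is at least $\Delta/\tau$. No node is both. Theorem~\ref{thm:KT} gives three facts.
\begin{itemize}
\item There are at most $2\tau^2n/\Delta\le\theta n$ high nodes.
\item The squared degrees of the nodes that are not high sum to at most $2\Delta n$.
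\item At most $2n/\tau$ nodes of $G_0$ are not low, so they span at most $2n$ edges.
\end{itemize}

If there is no high node, let $G_1$ be empty. Otherwise $n\ge\Delta/\tau$, so $\theta n\ge\tau^2$. Give each low node the value $\theta$. Apply the Beck--Fiala theorem to the set of all low nodes and the sets of low neighbors of the high nodes. This selects $O(\theta n)$ low nodes. Each high node keeps a $\theta$ fraction of its low neighbors, up to an error of $\tau^2+1$. Let $G_1$ consist of the edges between high nodes and selected nodes. It has $O(\theta n)$ nodes and maximum degree at most $2\tau^3=2\theta\Delta$.

Put $\xi_1(v)=\max\{0,\ \theta c(v)-\deg_{G_1}(v)\}\le2\theta\Delta$. Then $\omega(v)\le(\deg_{G_1}(v)+\xi_1(v))/(\theta k)$. If $v$ is high and has $x(v)$ neighbors that are not low, then $\xi_1(v)\le\theta\xi(v)+\theta x(v)+\tau^2+1$. For every other node, $\xi_1(v)\le\theta\xi(v)+\theta\deg(v)$. The three facts give
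\[
\sum_v\xi_1(v)^2=O(\theta^2\Delta n+\tau^6n/\Delta)=O(\theta^2\Delta n).
\]
So $G_1$ and $\xi_1$ satisfy the hypotheses of Theorem~\ref{thm:core} with parameters $\theta k$, $O(\theta n)$ and $2\theta\Delta=2\tau^3$. The conclusion for these parameters is $\theta k\lesssim h\theta\sqrt{\Delta n}$, as required.

\end{document}
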